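\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\usepackage[hmargin=2.3cm,vmargin=2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}\newcommand{\QQ}{\mathbb{Q}}\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}\newcommand{\LL}{\mathbb{L}}
\newcommand{\E}{\mathcal{E}}\newcommand{\I}{\mathcal{I}}\newcommand{\U}{\mathcal{U}}
\newcommand{\X}{\mathcal{X}}\newcommand{\Y}{\mathcal{Y}}\renewcommand{\P}{\mathcal{P}}
\renewcommand{\a}{\mathfrak{a}}\renewcommand{\b}{\mathfrak{b}}\renewcommand{\k}{\mathfrak{k}}
\newcommand{\m}{\mathfrak{m}}\newcommand{\n}{\mathfrak{n}}
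\newcommand{\p}{\mathfrak{p}}\newcommand{\q}{\mathfrak{q}}
\DeclareMathOperator{\Gal}{Gal}\DeclareMathOperator{\Ind}{Ind}\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\id}{id}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Class fields and actions of congruence monoids]{Class fields as invariants of C*-algebras\\ from actions of congruence monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46L55; Secondary 46L80, 11R29, 11R37, 11R42.}

\begin{abstract}
A congruence monoid in a number field determines a semigroup C*-algebra with a time evolution, and also a class field. Bruce, Laca and Takeishi showed that the C*-dynamical system remembers the class field up to Kronecker equivalence. We show that the Morita equivalence class of the algebra, with no time evolution, remembers the generalized class group together with the norms and classes of almost all primes, and hence the class field up to arithmetic equivalence. For all but finitely many CM fields, and for every congruence monoid, it remembers both the class field and the base field up to isomorphism. If the time evolution is given, then the base field is also determined whenever it is not CM. Our proof that there are finitely many exceptions in each degree uses classical tools; to bound their degree we use the recently announced zero-free half-plane for Dedekind zeta functions.
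\end{abstract}

\maketitle
\setlength{\parindent}{0cm}\setlength{\parskip}{0.25cm}

\section{Introduction}

Since the work of Bost and Connes \cite{BC}, operator algebras built from number fields have come with a natural question: how much of the arithmetic input can be recovered from the output? We consider this question for the C*-algebras of $ax+b$-semigroups of algebraic integers. These were introduced by Cuntz, Deninger and Laca \cite{CDL}, and generalized by Bruce \cite{Bru}, who restricted the multiplicative part to a congruence monoid. The input is a number field $K$, a modulus $\m$ and a group $\Gamma$ of residues modulo $\m$. The same input defines a generalized class group $C$ and a class field $\KK$ with $\Gal(\KK/K)\cong C$. For the full $ax+b$-semigroup, $\KK$ is the Hilbert class field.

Using partition functions of KMS states, Bruce, Laca and Takeishi proved that the algebra with its canonical time evolution determines $K$ up to arithmetic equivalence, $\KK$ up to Kronecker equivalence, and the order of $C$ \cite[Theorems 7.6 and 8.2]{BLT}. Bruce and Li \cite{BL1}, extending \cite{Li1}, obtained the same two equivalences from K-theory alone. Finer conclusions have required the canonical Cartan subalgebra. With it one recovers the group $C$ and the zeta function of $\KK$ \cite{Li2,BL1}, and the field $K$ itself \cite{BL2}. Some related algebras are known to determine their number fields without extra structure \cite{KT,BT}. In the Bost--Connes case this rests on the theorem of Cornelissen, de Smit, Li, Marcolli and Smit \cite{CSLMS} that a number field is determined by its abelian $L$-functions. That theorem uses characters with prescribed local behaviour, whereas the characters of $C$ form a finite group that we are not free to choose.

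Our main result, Theorem~\ref{thm:main}, strengthens \cite[Theorem 8.2]{BLT} in three ways. First, the Morita equivalence class of the algebra determines $C$ together with the norms and classes of almost all primes. It therefore determines $\KK$ up to arithmetic equivalence, and neither the time evolution nor the Cartan subalgebra is needed. Second, there is a finite set $\E$ of CM fields, independent of $\m$ and $\Gamma$, such that for every CM field outside $\E$ the Morita equivalence class determines the pair $K\subseteq\KK$ up to isomorphism. Third, the C*-dynamical system determines $K$ for every number field outside $\E$ and every congruence monoid. We do not know whether the exceptions can be removed, or whether $\KK$ is determined up to isomorphism in general.

The paper is organized as follows. Section~\ref{sec:algebras} recalls the algebras, their primitive ideals and their K-theory. In Section~\ref{sec:hecke} we show that each prime $\p$ gives an intrinsic subgroup $(1-T_\p)K_0$ of $K_0$, where $T_\p$ is a transfer operator. Li made the corresponding computation for the Cartan subalgebra in \cite[Section 2]{Li2}. The operators $T_\p$ are not themselves given by the algebra, but in Theorem~\ref{thm:classgroup} we recover their dominant part by comparing lengths of lattice vectors as $N(\p)\to\infty$.

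Section~\ref{sec:separating} is group theoretic. It gives a condition under which the $L$-functions of a finite group of characters determine the extension that the characters cut out. In Section~\ref{sec:CM} we verify this condition for the class groups of CM fields. In bounded degree we use genus theory and the Brauer--Siegel theorem. In unbounded degree we follow the method of Amoroso and Dvornicich \cite{ADv}, in which relations among small split primes produce numbers of small height. The small primes come from the zero-free half-plane of \cite{Liu}, a recent preprint building on \cite{OAI}. It is used only to bound the degrees of the fields in $\E$.

Section~\ref{sec:nonCM} is the only place where the time evolution appears. There we use the type I KMS states of \cite{BLT} to count periodic points for the action of the units on a torus, and we show that these counts identify a field that is not CM. The argument is in the spirit of work on cyclic resultants \cite{Hil} and on entropy functions of toral actions \cite{KKS}. The results are assembled in Section~\ref{sec:main}.

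\section{Congruence monoids and their C*-algebras}\label{sec:algebras}

All number fields are subfields of $\overline\QQ\subseteq\CC$. We write $G_K=\Gal(\overline\QQ/K)$ and $G=G_\QQ$. The class number of $K$ is $h_K$, and the absolute value of its discriminant is $D_K$. Two number fields are \emph{arithmetically equivalent} if they have the same zeta function. They then have the same degree, signature and normal closure, and they are isomorphic if the degree is at most $6$ \cite{Per}.

Let $K$ have degree $n$ and ring of integers $R$. Let $\m=\m_\infty\m_0$ be a modulus and $\Gamma$ a subgroup of $(R/\m)^*$. Denote by $K_{\m,\Gamma}$ the group of elements of $K^\times$ that are prime to $\m_0$ and have residue in $\Gamma$, and by $\I_\m$ the group of fractional ideals prime to $\m_0$. We put
\[
M=R_{\m,\Gamma}=R\cap K_{\m,\Gamma},\qquad U=M^*,\qquad C=\I_\m/\{xR:x\in K_{\m,\Gamma}\}.
\]
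The group $U$ has finite index in $R^*$. Let $\P$ be the set of primes not dividing $\m_0$; each class in $C$ contains infinitely many of them. Let $\KK=K(\m)^{\bar\Gamma}$ be the class field of $C$. By Artin reciprocity, $\widehat C$ is a group of characters of $G_K$, and their common kernel is $G_\KK$. It contains the group $\U_K$ of characters of the ideal class group $\Cl(K)$. When a second set of data $(L,\n,\Gamma')$ is present, we denote its ring of integers by $S$ and its class field by $\LL$, and we mark all other objects with a prime.

The C*-algebra $A=C^*_\lambda(R\rtimes M)$ is generated by the isometries $\lambda_{(x,a)}=u^xs_a$ of the left regular representation. Its time evolution is $\sigma_t(\lambda_{(x,a)})=N(a)^{it}\lambda_{(x,a)}$. By \cite[Section 5]{Bru}, $A$ is the C*-algebra of a partial transformation groupoid $(Q\rtimes K_{\m,\Gamma})\ltimes\Omega$. Here $Q$ is the ring of elements of $K$ that are integral at the primes dividing $\m_0$. The points of $\Omega$ are classes $[\mathbf b,\mathbf a]$ with $\mathbf a,\mathbf b\in\prod_{\p\in\P}R_\p$, where $\mathbf a$ is taken modulo units and $\mathbf b$ modulo $\mathbf a$. The action is $(x,t)[\mathbf b,\mathbf a]=[x+t\mathbf b,t\mathbf a]$ whenever this lies in $\Omega$. For $x\in R$ and an integral ideal $\a\in\I_\m$, the projection $e_{x+\a}$ is the characteristic function of the set where $\a\mid\mathbf a$ and $\mathbf b\equiv x\bmod\a$.

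We need two known facts. For integral $\a\in\I_\m$, put $B_\a=C^*(\a\rtimes U)$, and define $j_\a:B_\a\to A$ by $j_\a(u_g)=\lambda_ge_\a$.
\begin{enumerate}
\item[(A)] The minimal nonzero primitive ideals of $A$ are the distinct ideals $I_\p$, $\p\in\P$, where $I_\p$ corresponds to the open invariant set $\{v_\p(\mathbf a)<\infty\}$ \cite[Section 7]{Bru}.
\item[(B)] If $\a_\k$ is an integral ideal in each class $\k\in C$, then the maps $j_{\a_\k}$ induce an isomorphism $\bigoplus_{\k}K_0(B_{\a_\k})\cong K_0(A)$; see \cite[Theorem 4.1]{BL1}, which is an application of \cite{CEL}.
\end{enumerate}

\begin{lemma}\label{lem:corner}
Let $\p\in\P$ and $f_\p=1-\sum_{x\in R/\p}e_{x+\p}$. Then $K_0(I_\p)$ is generated by the images of $K_0(B_\a)$ under the homomorphisms $u_g\mapsto\lambda_ge_\a f_\p$, where $\a$ ranges over the integral ideals in $\I_\m$ prime to $\p$.
\end{lemma}

\begin{proof}
The projection $f_\p$ is the characteristic function of $\Omega_0=\{v_\p(\mathbf a)=0\}$. Suppose $v_\p(\mathbf a)=i<\infty$. Choose $x\in R$ with $x\equiv\mathbf b\bmod\p^i$, and choose $t\in K_{\m,\Gamma}$ that has $v_\p(t)=-i$ and is integral elsewhere. Then $(-tx,t)$ moves $[\mathbf b,\mathbf a]$ into $\Omega_0$. Hence $f_\p$ is full in $I_\p$.

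An arrow between points of $\Omega_0$ is given by a pair $(x,t)$ with $v_\p(t)=0$ and $v_\p(x)\ge0$. Forgetting the coordinate at $\p$ therefore identifies the reduction to $\Omega_0$ with the groupoid for the modulus $\m\p$ and the group $\Gamma\times(R/\p)^*$. The corresponding congruence monoid $M\setminus\p$ again has unit group $U$. Now apply (B) to its C*-algebra, which is $f_\p Af_\p$.
\end{proof}

\section{Transfer operators and the generalized class group}\label{sec:hecke}

Multiplication by $t\in K_{\m,\Gamma}$ gives an isomorphism $B_\a\cong B_{t\a}$. For $a\in M$ we have $s_aj_\a(u_{(x,v)})s_a^*=j_{a\a}(u_{(ax,v)})$, so these isomorphisms are compatible with the maps $(j_\a)_*$.

For $\p\in\P$, the algebra $B_\a$ is a free right Hilbert $B_{\p\a}$-module of rank $N(\p)$. The left action of $B_\a$ on it defines a transfer map $\tr:K_0(B_\a)\to K_0(B_{\p\a})$, which commutes with the isomorphisms above. By (B), there is a unique endomorphism $T_\p$ of $K_0(A)$ such that
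\[
T_\p\circ(j_\a)_*=(j_{\p\a})_*\circ\tr\qquad\text{for all integral }\a\in\I_\m .
\]

\begin{lemma}\label{lem:image}
The image of $K_0(I_\p)$ in $K_0(A)$ is $(1-T_\p)K_0(A)$.
\end{lemma}

\begin{proof}
For $\a$ prime to $\p$ we have $e_\a=e_\a f_\p+\sum_{x\in\a/\p\a}e_{x+\p\a}$. Both summands commute with $\lambda_g$ for $g\in\a\rtimes U$. The row partial isometry $(u^xe_{\p\a})_{x\in\a/\p\a}$ conjugates the homomorphism $u_g\mapsto\lambda_g\sum_xe_{x+\p\a}$ to the composition
\[
B_\a\longrightarrow M_{N(\p)}(B_{\p\a})\longrightarrow M_{N(\p)}(A)
\]
of the left action with $j_{\p\a}$. Hence $u_g\mapsto\lambda_ge_\a f_\p$ induces $(1-T_\p)(j_\a)_*$. Every class contains an integral ideal prime to $\p$, so the result follows from (B) and Lemma~\ref{lem:corner}.
\end{proof}

\begin{lemma}\label{lem:weights}
The group $K_0(A)$ is finitely generated. There is a decomposition $K_0(A)\otimes\QQ=V_1\oplus V_0$, invariant under every $T_\p$, such that
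\begin{enumerate}
\item[(i)] $C$ acts faithfully on $V_1$, with a nonzero fixed vector, and $T_\p=N(\p)[\p]$ on $V_1$;
\item[(ii)] $\|T_\p|_{V_0}\|=O(N(\p)^{1-1/n})$ for any fixed norm on $V_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $U=\mu\times U_1$, with $\mu$ finite and $U_1\cong\ZZ^r$. Let $X_\a$ be the torus $\widehat\a$, so that $B_\a=C(X_\a)\rtimes U$. Then $Y_\a=(X_\a\times\RR^r)/U_1$ is a compact manifold with an action of $\mu$. Green's imprimitivity theorem and the Connes--Thom isomorphism \cite{Con} give $K_0(B_\a)\cong K^r_\mu(Y_\a)$, naturally for $U$-equivariant correspondences. In particular this group is finitely generated.

The transfer comes from the equivariant Hilbert $C(X_{\p\a})$-module $C(X_\a)$. It therefore becomes the direct image along the covering $Y_\a\to Y_{\p\a}$, which has degree $N(\p)$. The equivariant Chern character \cite{AS} gives
\[
K_0(B_\a)\otimes\CC\cong\bigoplus_{\zeta\in\mu}\ \bigoplus_{i\equiv r\ (2)}H^i(Y_\a^\zeta;\CC)^\mu ,
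\]
and turns the direct image into summation along the fibres of $Y_\a^\zeta\to Y_{\p\a}^\zeta$.

Fix the representatives $\a_\k$. Given $\p$ and $\k$, choose $t\in K_{\m,\Gamma}$ with $t\p\a_\k=\a_{\k[\p]}$. By Dirichlet's unit theorem, we can multiply $t$ by an element of $U$ so that all its conjugates have absolute value $O(N(\p)^{-1/n})$. The operator $T_\p$ is the transfer followed by the isomorphism induced by $t$.

If $\zeta\ne1$, then $X_\a^\zeta$ is finite. On the summand for $\zeta$, the operator $T_\p$ is induced by an equivariant map from $X_{\a_\k}^\zeta$ to $X_{\a_{\k[\p]}}^\zeta$. There are finitely many such maps, so $T_\p$ is bounded there.

For $\zeta=1$ we have $H^1(X_\a;\CC)=K\otimes\CC$, on which $U_1$ acts semisimply. A nontrivial character of $U_1$ has no cohomology, so forms with constant coefficients give
\[
H^*(Y_\a;\CC)=\bigoplus_{k=0}^n H^*(\TT^r;\CC)\otimes\Big(\bigwedge\nolimits^{k}(K\otimes\CC)\Big)^{U_1}.
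\]
In these terms, pulling back along $Y_\a\to Y_{\p\a}$ is the identity, so summation along the fibres is multiplication by $N(\p)$. Thus $T_\p$ acts on the $k$th summand by $N(\p)\bigwedge^k(t)$, which has norm $O(N(\p)^{1-k/n})$.

Let $V_1\otimes\CC$ be the sum over $\k$ of the terms with $\zeta=1$ and $k=0$. It is a nonzero multiple of the regular representation of $C$. Let $V_0\otimes\CC$ be the sum of the other terms. For a prime $\p$ of large norm in the trivial class, these spaces are the kernel and the image of $T_\p-N(\p)$. So they are defined over $\QQ$.
\end{proof}

\begin{theorem}\label{thm:classgroup}
Suppose $A$ and $A'$ are Morita equivalent. Then there are a bijection $\p\mapsto\p'$ from $\P$ to $\P'$ and a group isomorphism $\iota:C\to C'$ such that
\[
N(\p')=N(\p)\quad\text{and}\quad[\p']=\iota([\p])\qquad\text{for all but finitely many }\p .
\]
\end{theorem}

\begin{proof}
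Let $V=K_0(A)\otimes\QQ$ and let $\Lambda$ be the image of $K_0(A)$ in $V$. Let $\Lambda_1$ be the projection of $\Lambda$ to $V_1$ along $V_0$; it is a lattice. By (A) and Lemma~\ref{lem:image}, the Morita equivalence gives a bijection $\p\mapsto\p'$ and an isomorphism $\Phi:V\to V'$ such that
\begin{equation}\label{eq:lattices}
\Phi\big((1-T_\p)\Lambda\big)=(1-T'_{\p'})\Lambda'\qquad\text{for all }\p\in\P .
\end{equation}
Abbreviate $q=N(\p)$ and $q'=N(\p')$. Write $c$ and $c'$ for the operators $[\p]$ and $[\p']$ on $V_1$ and $V_1'$. All estimates below refer to fixed norms, with $\p$ varying.

The group $(1-T_\p)\Lambda$ projects onto the lattice $(1-qc)\Lambda_1$, whose nonzero vectors have length $\gg q$. On the other hand, $(1-T'_{\p'})\Lambda'$ is generated by vectors of length $\ll q'$. So \eqref{eq:lattices} gives $q\ll q'$, and by symmetry $q\asymp q'$.

If $x\in\Lambda\cap V_0$, then $\Phi(1-T_\p)x$ lies in $(1-T'_{\p'})\Lambda'$ and has length $o(q')$. Its projection to $V_1'$ therefore vanishes when $q$ is large. Thus there is a finite set $\P_0$ such that, for $\p\notin\P_0$,
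\[
\Phi(1-T_\p)V_0\subseteq V_0'\qquad\text{and}\qquad\Phi^{-1}(1-T'_{\p'})V_0'\subseteq V_0 .
\]
Put $Z=\sum_{\p\notin\P_0}(1-T_\p)V$. Then $Z=V_1\oplus Z_0$, where $Z_0=Z\cap V_0=\sum_{\p\notin\P_0}(1-T_\p)V_0$. We have $\Phi Z=Z'$ by \eqref{eq:lattices}, and then $\Phi Z_0=Z_0'$ by the two inclusions. So $\Phi$ induces an isomorphism $\Psi$ from $V_1\cong Z/Z_0$ to $V_1'$, and
\[
\Psi(1-qc)\Lambda_1=(1-q'c')\Lambda_1'\qquad(\p\notin\P_0).
\]

Comparing covolumes shows that $q'/q$ has a limit as $q\to\infty$. By the prime ideal theorem for $K$ and $L$, this limit is $1$. The map
\[
g_\p=(1-q'c')^{-1}\Psi(1-qc)
\]
lies in the discrete group $\Hom(\Lambda_1,\Lambda_1')$, and $g_\p-c'^{-1}\Psi c\to0$. Since $c'^{-1}\Psi c$ takes finitely many values, $g_\p=c'^{-1}\Psi c$ for large $q$. This equation can be rewritten as
\[
c'^{-1}=\Psi c^{-1}\Psi^{-1}+(q'-q).
\]
Both $c$ and $c'$ have finite order and have $1$ as an eigenvalue. Hence $|1+(q'-q)|=1=|1-(q'-q)|$. It follows that $q'=q$ and $c'=\Psi c\Psi^{-1}$. The actions of $C$ and $C'$ are faithful, and every class contains infinitely many primes. So conjugation by $\Psi$ is the required isomorphism $\iota$.
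\end{proof}

\begin{corollary}\label{cor:induced}
In the situation of Theorem~\ref{thm:classgroup}, put $\chi'=\chi\circ\iota^{-1}$ for $\chi\in\widehat C$. Then $\Ind_{G_K}^G\chi\cong\Ind_{G_L}^G\chi'$. In particular, $K$ and $L$ are arithmetically equivalent, and so are $\KK$ and $\LL$.
\end{corollary}

\begin{proof}
For almost every rational prime $p$, the trace of Frobenius at $p$ on $\Ind\chi$ is $\sum_{N(\p)=p}\chi(\p)$. The first claim now follows from the Chebotarev density theorem. For the second, take $\chi=1$, and use $\Ind_{G_\KK}^G1=\bigoplus_{\chi\in\widehat C}\Ind_{G_K}^G\chi$.
\end{proof}

\section{Separating groups of characters}\label{sec:separating}

Let $\X$ be a finite group of continuous characters of $G_K$. For $g\in G$ and $\chi\in\X$, let ${}^g\chi$ be the character $x\mapsto\chi(g^{-1}xg)$ of $G_{gK}$. Put
\[
\X^g=\{\chi\in\X:\ {}^g\chi=\chi\text{ on }G_K\cap G_{gK}\}.
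\]
This subgroup depends only on the double coset $G_KgG_K$, and $\X^{g^{-1}}=\X^g$. We identify $G/G_K$ with the set $\Sigma$ of embeddings of $K$ in $\overline\QQ$, and write $\X^\tau$ for $\tau\in\Sigma$.

\begin{definition}
The group $\X$ is \emph{separating} if there is at most one embedding $\tau\ne\id$ with $[\X:\X^\tau]\le4n^3$.
\end{definition}

A finite group of characters that contains a separating group is separating. Allowing one exceptional embedding matters for CM fields, whose class groups may come almost entirely from a subfield of index $2$.

\begin{proposition}\label{prop:separating}
Let $\X$ be separating and let $L$ be a number field. Suppose $\chi\mapsto\chi'$ is a homomorphism from $\X$ to the group of characters of $G_L$ such that $\Ind_{G_K}^G\chi\cong\Ind_{G_L}^G\chi'$ for all $\chi\in\X$. Then there is $g\in G$ such that $L=gK$ and $\chi'={}^g\chi$ for all $\chi\in\X$.
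\end{proposition}

\begin{proof}
Comparing dimensions gives $[L:\QQ]=n$. For $g\in G$ consider the subgroup
\[
\Y_g=\{\chi\in\X:\ {}^g\chi=\chi'\text{ on }G_L\cap G_{gK}\},
\]
which depends only on $G_LgG_K$. Mackey's formula for the two sides of $\langle\Ind\chi',\Ind\chi\rangle=\langle\Ind\chi,\Ind\chi\rangle$ gives
\begin{equation}\label{eq:mackey}
\#\{G_LgG_K:\chi\in\Y_g\}=\#\{G_KgG_K:\chi\in\X^g\}\ge1 .
\end{equation}
So the $n$ subgroups $\Y_g$, $g\in G/G_K$, cover $\X$, and one of them has index at most $n$. After replacing $L$ and the $\chi'$ by conjugates, we may assume that $[\X:\Y_1]\le n$.

If $\chi\in\Y_1\cap\Y_g$, then ${}^g\chi/\chi$ is a character of $G_K\cap G_{gK}$ that is trivial on $G_L\cap G_K\cap G_{gK}$. The latter subgroup has index at most $n$, so there are at most $n$ such characters. Hence
\begin{equation}\label{eq:index}
[\X:\X^g]\le n\,[\X:\Y_1\cap\Y_g]\le n^2\,[\X:\Y_g].
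\end{equation}
Let $H=\{g\in G:[\X:\X^g]\le4n^3\}$. This set contains $G_K$, is a union of double cosets of $G_K$, and is closed under inversion. By hypothesis it consists of at most two left cosets of $G_K$. So it is a group, and $[H:G_K]\le2$.

By \eqref{eq:index}, we have $[\X:\Y_g]>4n$ for $g\notin H$. Thus the set $\mathcal Z=\bigcup_{g\notin H}\Y_g$ has fewer than $|\X|/4$ elements. Moreover $G_L\subseteq H$, because $\Y_g=\Y_1$ for $g\in G_L$.

Suppose $L\ne K$. Then $H=G_K\cup\gamma G_K=G_LG_K$ for some $\gamma\in G_L\setminus G_K$. The subgroup $\Y_1=\Y_\gamma$ contains $\X\setminus\mathcal Z$, so it is all of $\X$. For every $\chi\in\X$, the character ${}^\gamma\chi/\chi$ of $G_K$ is then trivial on $G_K\cap G_L$, which has index $2$. Hence $[\X:\X^\gamma]\le2$, and we can choose $\chi\in\X^\gamma\setminus\mathcal Z$. For this $\chi$, the left side of \eqref{eq:mackey} is $1$ and the right side is at least $2$. This contradiction shows that $L=K$.

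Now $\Y_g=\{\chi:\chi'={}^g\chi\}$ for $g\in H$. There are at most two of these subgroups, and together they contain more than three quarters of $\X$. Two proper subgroups cannot do this. So $\Y_g=\X$ for some $g\in H$.
\end{proof}

\section{Class groups of CM fields}\label{sec:CM}

Let $\E$ be the set of CM fields $K$ for which $\U_K$ is not separating. It contains no quadratic field. In this section we show that it is finite.

Let $K$ be a CM field of degree $n$. For $\tau\in\Sigma$, write $\bar\tau$ for the complex conjugate embedding. For $\tau\ne\id$, define a function on $\Sigma$ by
\[
\phi_\tau=\delta_{\id}-\delta_\tau-\delta_{\overline{\id}}+\delta_{\bar\tau}.
\]
Let $\rad(D_K)$ be the product of the primes dividing $D_K$. The standard bound on the different gives $v_p(D_K)\le n+n\log_2n\le n^2$, so
\begin{equation}\label{eq:rad}
D_K\le\rad(D_K)^{n^2}.
\end{equation}

\begin{lemma}\label{lem:faithful}
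If $\id,\tau_1,\tau_2$ are distinct, then every $g\in G$ that fixes $\phi_{\tau_1}$ and $\phi_{\tau_2}$ lies in $G_K$.
\end{lemma}

\begin{proof}
The function $\phi_{\tau_i}$ is positive exactly on $\{\id,\bar\tau_i\}$. These two sets meet in $\{\id\}$.
\end{proof}

\begin{proposition}\label{prop:degree}
For each $n$, the set $\E$ contains only finitely many fields of degree $n$.
\end{proposition}

\begin{proof}
By Hermite's theorem, it is enough to reach a contradiction when $K\in\E$ has degree $n$ and $D_K\to\infty$. Implied constants depend on $n$.

Choose distinct $\tau_1,\tau_2\ne\id$ with $[\U_K:\U_K^{\tau_i}]\le4n^3$. Let $k\subseteq K$ be the subfield fixed by both $\tau_i$. Let $\tilde K$ be the normal closure of $K$, and put $\Delta=\Gal(\tilde K/k)$. The group $G_k$ is generated by $G_K$ and extensions of the $\tau_i$. So the characters in $\U_K^{\tau_1}\cap\U_K^{\tau_2}$ restrict to $\Delta$-invariant unramified characters of $G_{\tilde K}$. The kernel of restriction has order at most $n!$. By the inflation--restriction sequence, the restrictions that extend to $G_k$ form a subgroup of index at most $|H^2(\Delta,\QQ/\ZZ)|\ll1$.

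On the inertia group at a finite prime of $k$, such an extension factors through the corresponding inertia subgroup of $\Delta$. Two extensions that agree on all these inertia groups differ by a narrow class character of $k$. If $\omega(D_K)$ denotes the number of primes dividing $D_K$, we conclude that
\begin{equation}\label{eq:genus}
h_K\ll h_k\,(n!)^{n\omega(D_K)}=h_kD_K^{o(1)}.
\end{equation}

Every subfield $E$ of $K$ is CM or totally real. Let $E^+$ be its maximal real subfield. The regulators of $E$ and $E^+$ agree up to a bounded factor. So the Brauer--Siegel theorem in bounded degree \cite{Bra} gives $h_E/h_{E^+}=(D_E/D_{E^+})^{1/2}D_K^{o(1)}$. Also $h_{k^+}\le n\,h_{K^+}$, because the cokernel of the norm on class groups has order at most the degree. Therefore
\[
\frac{h_K}{h_k}\ge\mathfrak f^{1/2}D_K^{-o(1)},\qquad\text{where}\quad\mathfrak f=\frac{D_KD_{k^+}}{D_{K^+}D_k}.
\]
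The number $\mathfrak f$ is the Artin conductor of the representation of $G$ on the functions $\phi:\Sigma\to\CC$ that satisfy $\phi(\bar\tau)=-\phi(\tau)$ and have sum zero on each fibre of restriction to $k$. This space contains $\phi_{\tau_1}$ and $\phi_{\tau_2}$. By Lemma~\ref{lem:faithful}, the kernel of the representation lies in $G_K$, so every prime that ramifies in $K$ divides $\mathfrak f$. By \eqref{eq:rad}, we get $\mathfrak f\ge D_K^{1/n^2}$. This contradicts \eqref{eq:genus}.
\end{proof}

To treat all degrees at once we use two further results. The first is from \cite{Liu}; see \cite{Ban} for an account of this and related work.
\begin{enumerate}
\item[(Z)] There is an absolute constant $\theta<1$ such that no Dedekind zeta function has a zero with $\Re s>\theta$.
\end{enumerate}
The second is the theorem of Amoroso and David \cite[Th\'eor\`eme 1.6]{AD}, in dimension two. Here $h$ is the absolute logarithmic Weil height.
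\begin{enumerate}
\item[(H)] There are constants $c_0,c_1>0$ such that any two multiplicatively independent elements of a number field of degree $n$ satisfy $h(\beta_1)h(\beta_2)\ge c_0\,n^{-1}(\log3n)^{-c_1}$.
\end{enumerate}

\begin{lemma}\label{lem:primes}
There is an absolute constant $\kappa$ with the following property. Let $D_K$ be sufficiently large, put $\ell=\log D_K$, and let $\tau\in\Sigma$. Then at least $4n^3+3$ rational primes $p\le\ell^\kappa$ are unramified in $K$ and lie below a prime of degree one of $E=K\cdot\tau K$.
\end{lemma}

\begin{proof}
By Minkowski's bound, $n\ll\ell$. So $[E:\QQ]\le n^2\ll\ell^2$ and $\log D_E\le2n\ell\ll\ell^2$. We may assume that $\theta\ge1/2$. Put $\theta_1=(1+\theta)/2$. By (Z) and \cite[Lemmas 5.4 and 5.6]{LO}, on the line $\Re s=\theta_1$ we have $\zeta_E'/\zeta_E(s)\ll\ell^2\log(|s|+2)$. Let $\Lambda_E$ be the von Mangoldt function of $E$. Moving the contour to this line gives
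\[
\sum_{N(\a)\le x}\Lambda_E(\a)\Big(1-\frac{N(\a)}x\Big)=\frac1{2\pi i}\int_{(2)}-\frac{\zeta_E'}{\zeta_E}(s)\,\frac{x^s\,ds}{s(s+1)}=\frac x2+O(x^{\theta_1}\ell^2).
\]
The ideals above a given rational prime contribute $O(\ell^2\log x)$. Ideals other than primes of degree one lie above primes $p\le x^{1/2}$. So for $x=\ell^\kappa$ with $\kappa$ large, there are $\gg x/(\ell^2\log x)$ rational primes $p\le x$ below a prime of degree one. Only $O(\ell)$ of them divide $D_K$.
\end{proof}

\begin{theorem}\label{thm:finite}
The set $\E$ is finite.
\end{theorem}

\begin{proof}
Let $K\in\E$ have degree $n$, and suppose $\ell=\log D_K$ is large. Implied constants are now absolute.

Let $\tau\ne\id$ satisfy $[\U_K:\U_K^\tau]\le4n^3$, and put $E=K\cdot\tau K$. For each prime $p$ given by Lemma~\ref{lem:primes}, choose a prime $\mathfrak P$ of $E$ of degree one above $p$. Put $\p=\mathfrak P\cap K$ and $\p_\tau=\tau^{-1}(\mathfrak P\cap\tau K)$. Evaluating at the Frobenius of $\mathfrak P$ shows that $\chi(\p)=\chi(\p_\tau)$ for all $\chi\in\U_K^\tau$. So the classes of the ideals $\p/\p_\tau$ lie in a subgroup of $\Cl(K)$ of order at most $4n^3$. Among any $4n^3+1$ of our rational primes there are thus two, say $p$ and $q$, for which
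\[
\p\,\p_\tau^{-1}\,\q^{-1}\q_\tau=\alpha R\qquad\text{with }\alpha\in K^\times .
\]
Put $\beta=\alpha/\bar\alpha$. All conjugates of $\beta$ have absolute value $1$, and its denominator ideal has norm at most $p^2q^2$. Hence
\begin{equation}\label{eq:height}
n\,h(\beta)\le4\kappa\log\ell .
\end{equation}
Let $v$ be a valuation of $\overline\QQ$ above $\mathfrak P$ with $v(p)=1$. An unramified prime of $K$ of degree one above $p$ is induced from $v$ by exactly one embedding. For $\p$ this embedding is $\id$, and for $\p_\tau$ it is $\tau$. So the function $\varsigma\mapsto v(\varsigma\alpha)$ on $\Sigma$ is $\delta_{\id}-\delta_\tau$, and
\begin{equation}\label{eq:valuation}
v(\varsigma\beta)=\phi_\tau(\varsigma)\qquad(\varsigma\in\Sigma).
\end{equation}

Since $K\in\E$, we can do this for two distinct embeddings $\tau_1,\tau_2\neq\id$, using four distinct rational primes. By \eqref{eq:valuation}, the resulting numbers $\beta_1,\beta_2$ are multiplicatively independent. Combining (H) with \eqref{eq:height} gives $n(\log3n)^{-c_1}\ll(\log\ell)^2$. Thus
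\begin{equation}\label{eq:n}
n\ll(\log\ell)^3 .
\end{equation}

If $g\in G$ fixes all conjugates of $\beta_1$ and $\beta_2$, then it fixes $\phi_{\tau_1}$ and $\phi_{\tau_2}$ by \eqref{eq:valuation}. So $g\in G_K$ by Lemma~\ref{lem:faithful}. Hence $K$ lies in the normal closure of $\QQ(\beta_1,\beta_2)$, and every prime that ramifies in $K$ ramifies in $\QQ(\beta_1)$ or in $\QQ(\beta_2)$. Such a prime divides the leading coefficient or the discriminant of the minimal polynomial of some $\beta_i$ over $\ZZ$.

This polynomial has degree at most $n$ and all its roots lie on the unit circle. Its leading coefficient $a_i$ therefore satisfies $\log a_i\le n\,h(\beta_i)$, and its discriminant has absolute value at most $a_i^{2n}2^{n^2}$. So $\log\rad(D_K)\ll n\log\ell+n^2$. By \eqref{eq:rad} and \eqref{eq:n},
\[
\ell\ll n^3\log\ell+n^4\ll(\log\ell)^{12}.
\]
Thus $D_K$ is bounded, and the Hermite--Minkowski theorem completes the proof.
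\end{proof}

\section{Type I KMS states and fields that are not CM}\label{sec:nonCM}

For a field that is not CM we have no lower bound on the class number, so we use the units instead. The time evolution gives access to the algebra $B=C^*(R\rtimes U)$.

\begin{lemma}\label{lem:ground}
If $(A,\sigma)\cong(A',\sigma)$, then $B\cong B'$.
\end{lemma}

\begin{proof}
Fix $\beta>2$. We recall the results of \cite[Proposition 2.1 and Section 6]{BLT}. The extremal KMS$_\beta$ states of type I correspond to pairs $(\k,\rho)$, where $\k\in C$ and $\rho$ is a finite-dimensional irreducible representation of $B_{\a_\k}$; we take $\a_{[R]}=R$. Each such state is a Gibbs state for a Hamiltonian $H$ in an irreducible representation of $A$. If $\min\operatorname{spec}H=0$, then the representation and $H$ are unique up to unitary equivalence. The eigenvalues of $e^H$ are the norms of the integral ideals in $\k$, divided by the least such norm. They are all integers exactly when $\k$ is trivial, since $\k$ contains infinitely many primes. So an equivariant isomorphism preserves the set of states with $\k$ trivial.

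For such a state, $\ker H$ is the space of $\rho$, and it is invariant under the fixed-point algebra $A^\sigma$. This algebra is the closed span of the elements $s_b^*e_{y+\b}u^ds_c$ with $N(b)=N(c)$ \cite[Proposition 4.3]{BLT}. By \cite[Lemma 6.5]{BLT}, such an element acts on $\ker H$ as $\rho(u_{(d/b,c/b)})$ if $(d/b,c/b)\in R\rtimes U$ and $c,d-y\in\b$. Otherwise it acts as $0$. So the image of $A^\sigma$ in the direct sum of all these spaces is $(\bigoplus_\rho\rho)(B)$. This is isomorphic to $B$, because $R\rtimes U$ is amenable and residually finite.
\end{proof}

Let $\mu$ be the torsion subgroup of $U$. For $v\in U$, put
\[
F(v)=\sum_{\zeta\in\mu}|N_{K/\QQ}(\zeta v-1)| .
\]

\begin{lemma}\label{lem:periodic}
Suppose $U$ and $U'$ are infinite and $B\cong B'$. Then there is an isomorphism $v\mapsto v'$ from a torsion-free subgroup $U_0\subseteq U$ of finite index onto a subgroup of finite index in $U'$, such that $F(v)-F'(v')$ is bounded on $U_0\setminus\{1\}$.
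\end{lemma}

\begin{proof}
An element $v\ne1$ of $U$ has exactly $|N_{K/\QQ}(v-1)|$ fixed points in $\widehat R$. So there are finitely many $U$-orbits of each finite size, and they consist of torsion points. Call a finite orbit $O$ \emph{generic} if its stabilizer $U_O$ is torsion-free. All but finitely many finite orbits are generic.

The irreducible representations of $B$ of dimension $d$ are the induced representations $\rho_{O,\chi}$ with $|O|=d$ and $\chi\in\widehat{U_O}$; see \cite[Proposition 5.3]{BLT}. With the topology of pointwise convergence of traces, they form the disjoint union of the compact groups $\widehat{U_O}$. For generic $O$, the group $\widehat{U_O}$ is a torus, hence a connected component. An isomorphism $\varphi:B\to B'$ therefore gives a bijection $O\mapsto O'$ between cofinite sets of generic orbits, with $|O|=|O'|$. It also gives homeomorphisms $\widehat{U_O}\cong\widehat{U'_{O'}}$, and hence isomorphisms $\psi_O:U_O\to U'_{O'}$ of their first cohomology groups.

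We claim that the $\psi_O$ are restrictions of a single linear map $\psi:U\otimes\QQ\to U'\otimes\QQ$. Let $O$ be generic and let $w$ be a unitary matrix over $B$. The homotopy class of $\chi\mapsto\det\rho_{O,\chi}(w)$ is an element $W_O(w)$ of $H^1(\widehat{U_O};\ZZ)=U_O$. This defines a homomorphism $W_O:K_1(B)\to U\otimes\QQ$. It satisfies $W_O(u_{(0,v)})=|O|\,v$ in additive notation, and $\psi_OW_O=W_{O'}\varphi_*$. So it suffices to show that $W_O/|O|$ does not depend on $O$.

Write $U=\mu\times U_1$ and $B_1=C^*(R\rtimes U_1)$. For a finite-dimensional representation $\pi$ of $B_1$, let $W_\pi:K_1(B_1)\to H^1(\widehat{U_1};\ZZ)=U_1$ send $w$ to the class of $\eta\mapsto\det(\pi\otimes\eta)(w)$. Take $\pi$ to be the restriction of $\rho_{O,\chi}$. It is trivial on $mR$ for some integer $m\ge1$. Let $\alpha$ be the endomorphism of $B_1$ induced by $(x,v)\mapsto(mx,v)$. Then $\pi\circ\alpha$ is a sum of $|O|$ characters of $U_1$. Writing $1$ for the trivial representation, we get
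\[
W_\pi\alpha_*=|O|\,W_1=|O|\,W_1\alpha_* .
\]
Multiplication by $m$ is a rational isomorphism on $K^*(\widehat R)$. By the Pimsner--Voiculescu sequence and the five lemma, $\alpha_*$ is a rational isomorphism as well. Hence $W_\pi=|O|\,W_1$.

Let $j:B\to M_{|\mu|}(B_1)$ be the homomorphism that implements induction of representations. The representation induced from $\pi\otimes\eta$ is $\bigoplus_{\xi\in\widehat\mu}\rho_{O,\chi\xi\eta}$. Since $\widehat{U_O}$ is a torus, this gives $W_\pi j_*=|\mu|\,W_O$. Therefore $W_O/|O|=W_1j_*/|\mu|$, which proves the claim.

Take $U_0=U_{O_0}$ for one matched orbit $O_0$, and put $v'=\psi_{O_0}(v)$. For $v\in U_0\setminus\{1\}$, a point of a generic orbit $O$ is fixed by at most one element of $\mu v$, and by exactly one if $v\in\mu U_O$. So $F(v)$ differs by a bounded amount from the sum of $|O|$ over the matched orbits with $v\in\mu U_O$. By the claim, $v\in\mu U_O$ if and only if $v'\in\mu'U'_{O'}$.
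\end{proof}

\begin{proposition}\label{prop:nonCM}
Suppose $K$ and $L$ are arithmetically equivalent, $K$ is not CM, and $B\cong B'$. Then $K\cong L$.
\end{proposition}

\begin{proof}
We may assume that $n\ge7$, so that both fields have at least four archimedean places. Apply Lemma~\ref{lem:periodic}. For an archimedean place $w$, let $|\cdot|_w$ be the normalized absolute value, which is the square of the usual one if $w$ is complex. The linear forms $l_w=\log|\cdot|_w$ on $U_0\otimes\RR$ satisfy only the relation $\sum_wl_w=0$.

\emph{Matching the places.} If no $l_w(v)$ vanishes, then $\frac1k\log F(v^k)\to\frac12\sum_w|l_w(v)|$. So the functions $\sum_w|l_w(v)|$ and $\sum_{w'}|l_{w'}(v')|$ agree on $U_0\otimes\RR$. The hyperplanes $\ker l_w$ are distinct, and the gradient of the first function jumps by $\pm2l_w$ across $\ker l_w$. Hence there is a bijection $w\mapsto w'$ with $l_{w'}(v')=\pm l_w(v)$. The relation forces all the signs to agree. Since $F'(v'^{-1})=F'(v')$, we may assume that $|v'|_{w'}=|v|_w$ for all $w$.

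\emph{An exact identity.} Let $Z$ be a set of at most two places. Choose $y\in U_0\otimes\RR$ with $l_w(y)=0$ exactly for $w\in Z$. By recurrence of linear flows on a torus, there are $t_j\to\infty$ and $v_j\in U_0$ such that $v_j-t_jy\to0$ in $U_0\otimes\RR$ and the arguments of $v_j$ and $v_j'$ at the places corresponding to $Z$ tend to $0$. Then $v_j$ and $v_j'$ tend to $1$ at these places, while $|l_w(v_j)|\to\infty$ for $w\notin Z$. Divide the bounded quantity $F(vv_j)-F'(v'v_j')$ by $\prod_{w\notin Z}\max(1,|vv_j|_w)$, which tends to infinity. In the limit,
\begin{equation}\label{eq:local}
\sum_{\zeta\in\mu}\ \prod_{w\in Z}|\zeta v-1|_w=\sum_{\zeta\in\mu'}\ \prod_{w\in Z}|\zeta v'-1|_{w'}\qquad(v\in U_0).
\end{equation}
Taking $Z=\emptyset$ shows that $\mu$ and $\mu'$ have the same order $m$.

Let $e$ be the number of roots of unity in the common normal closure, and replace $U_0$ by $U_0^e$. All conjugates of all $v$ and $v'$ then lie in a finitely generated torsion-free group $\Theta\subseteq\CC^\times$ that is stable under complex conjugation. Their images under real embeddings are positive. Choose embeddings representing $w$ and $w'$, and let $z_w$ and $z_w'$ be the images of $v$ and $v'$.

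It is enough to find one place $w$ such that $z_w'\in\{z_w,\bar z_w\}$ for all $v$. Indeed, $U_0$ generates $K$, because only a CM field has a proper subfield of the same unit rank. So $K$ then embeds in $L$, and the degrees are equal.

\emph{Suppose $K$ has a real place $w$.} Then $m\le2$. If $w'$ is real, we are done. Otherwise $z_w=|z_w'|^2$, and we use \eqref{eq:local} with $Z=\{w\}$. For $m=2$ it says that $2\max(z_w,1)=2(z_w+1)$, which is false. For $m=1$ and $z_w>1$ it says that $\Re z_w'=1$. Applying this to $v$ and to $v^2$ gives $z_w'=1$, which is also false.

\emph{Suppose $K$, and hence $L$, is totally complex.} If $m=1$, then \eqref{eq:local} with $Z=\{w\}$ gives $\Re z_w=\Re z_w'$, and we are done.

If $m=2$, then \eqref{eq:local} with $Z=\{w_1,w_2\}$ gives $\Re z_1\Re z_2=\Re z_1'\Re z_2'$. No real part vanishes, since $-1\notin\Theta$. Using three places, we get $(\Re z_1)^2=(\Re z_1')^2$. So $z_1'\in\{\pm z_1,\pm\bar z_1\}$, and the minus signs are excluded because $-1\notin\Theta$.

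Finally let $m\ge3$, so that $k=\QQ(\mu)$ is a CM field. Suppose $w_1$ and $w_2$ lie over the same place of $k$, and choose the embeddings so that they agree on $k$. The left side of \eqref{eq:local} is then
\[
m\big[(|z_1|^2+1)(|z_2|^2+1)+2\Re(z_1\bar z_2)\big].
\]
If they lie over different places, the last term is absent. Taking $v=1$, we see that $w\mapsto w'$ respects the fibres over the places of $\QQ(\mu)$ and $\QQ(\mu')$. Let $w_1,\dots,w_d$ be one fibre, with embeddings chosen to agree on $\mu$, and choose the embeddings for the $w_i'$ to agree on $\mu'$. Then $z_i'\bar z_j'$ equals $z_i\bar z_j$ or its conjugate.

Consider the elements $\vartheta_i=z_i/\bar z_i$ and $\vartheta_i'=z_i'/\bar z_i'$ of $\Hom(U_0,\Theta)$. A group is not a union of two proper subgroups, so $\vartheta_i'/\vartheta_j'=(\vartheta_i/\vartheta_j)^{\pm1}$. The product $\prod_iz_i$ is a unit of a CM field, so $\prod_i\vartheta_i$ takes values in the roots of unity and is therefore trivial. The same holds for $\prod_i\vartheta_i'$. Embed the lattice $\Hom(U_0,\Theta)$ in $\RR$ as a group. We obtain two tuples of real numbers with sum zero and the same mutual distances. They agree up to sign, so $\vartheta_1'=\vartheta_1^{\pm1}$. Since $z_1^2=|z_1|^2\vartheta_1$ and $\Theta$ is torsion-free, $z_1'\in\{z_1,\bar z_1\}$.
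\end{proof}

\section{Recovering the class field}\label{sec:main}

Recall that $\E$ is a set of CM fields defined without reference to any modulus. It is finite in each degree by Proposition~\ref{prop:degree}. It is finite by Theorem~\ref{thm:finite}, which is the only result here that depends on (Z).

\begin{theorem}\label{thm:main}
Let $K$ and $L$ be number fields with rings of integers $R$ and $S$. Let $R_{\m,\Gamma}$ and $S_{\n,\Gamma'}$ be congruence monoids, with class fields $\KK$ and $\LL$. Suppose that
\[
C^*_\lambda(R\rtimes R_{\m,\Gamma})\quad\text{and}\quad C^*_\lambda(S\rtimes S_{\n,\Gamma'})
\]
are Morita equivalent.
\begin{enumerate}
\item[(i)] The generalized class groups are isomorphic, by an isomorphism under which corresponding characters have the same Artin $L$-function. In particular, $K$ and $L$ are arithmetically equivalent, and so are $\KK$ and $\LL$.
\item[(ii)] If $K$ is a CM field outside the finite set $\E$, then there is a field isomorphism $\KK\to\LL$ that carries $K$ onto $L$. The same holds for any number field $K$ if $\widehat C$ is separating, and in particular if $[K:\QQ]\le2$.
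\item[(iii)] If the two C*-dynamical systems are isomorphic and $K$ is any number field outside $\E$, then $K\cong L$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) is Theorem~\ref{thm:classgroup} together with Corollary~\ref{cor:induced}.

If $K$ is a CM field outside $\E$, then $\widehat C$ contains the separating group $\U_K$, so it is separating. Whenever $\widehat C$ is separating, Corollary~\ref{cor:induced} and Proposition~\ref{prop:separating} give $g\in G$ such that $L=gK$ and $\widehat{C'}=\{{}^g\chi:\chi\in\widehat C\}$. Taking the fixed fields of the common kernels gives $\LL=g\KK$. This proves (ii).

Part (iii) follows from (ii) if $K$ is CM. Otherwise it follows from (i), Lemma~\ref{lem:ground} and Proposition~\ref{prop:nonCM}.
\end{proof}

Part (ii) also recovers most of the monoid. Write $R_\m$ for the monoid of nonzero integers prime to $\m_0$. The next corollary is an analogue of \cite[Corollary 8.4]{BLT}, which concerns $K=\QQ$. It is also the conclusion of \cite[Theorem 5.5(iv)(c)]{BL1}, where the base field and both class fields are assumed to be Galois over $\QQ$.

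\begin{corollary}
In the situation of Theorem~\ref{thm:main}\textup{(ii)}, we can identify $L$ with $K$ in such a way that
\[
R^*\cdot(R_\n\cap R_{\m,\Gamma})=R^*\cdot(R_\m\cap R_{\n,\Gamma'}).
\]
\end{corollary}

\begin{proof}
Use the isomorphism of (ii) to identify $L$ with $K$, so that $\LL=\KK$. By \cite[Proposition 2.2]{BL1}, equality of the class fields is equivalent to the displayed equation.
\end{proof}

\begin{remark}
Theorem~\ref{thm:main} falls short of complete rigidity, which would say that the C*-dynamical system determines $K$ and $R_{\m,\Gamma}$ in every case. Three questions remain open here. The first is whether (iii) holds for the fields in $\E$; by (i), it can fail only for a field that is arithmetically equivalent to a non-isomorphic one. The second is whether $\KK$ is determined up to isomorphism when $\widehat C$ is not separating. The third is whether the monoid is determined beyond the ambiguity allowed by the corollary.
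\end{remark}

\end{document}
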